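\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}

\begin{document}

\title{Rays, Volume Decay and the Feller Property for Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for the Feller property of a locally finite weighted graph which is checked one ray at a time. It contains the known criteria based on bounded degree, growth of the inner degree, uniform transience and decay of the measure. In particular, a graph is Feller if the vertex measure at intrinsic distance $r$ from a base point is at least $e^{-f(r)}$, where $f$ is non-decreasing and $\int^\infty r\,dr/f(r)=\infty$. This is false for every non-decreasing $f$ for which the integral converges, and it was previously known for $f$ of order $r\log r$. We also characterize the Feller property for all trees and show that, on general graphs, an arbitrarily small relative change of the edge weights can destroy it.
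\end{abstract}

\maketitle

\section{Introduction}
A heat semigroup has the Feller property when it maps functions vanishing at infinity to functions of the same kind. In probabilistic terms, a particle which starts far away is unlikely to reach a given compact set within a given time. For Riemannian manifolds the basic theory is due to Azencott \cite{Az}. Yau \cite{Y} and Dodziuk \cite{D} derived the property from a constant lower bound on the Ricci curvature, and Hsu \cite{Hsu} found the optimal rate at which this bound may deteriorate. See also \cite{Da, PS}.

For weighted graphs the subject was taken up by Wojciechowski \cite{W}. His counterpart of Yau's theorem \cite[Theorem 4.2]{W} requires a bound on a curvature-type quantity for all base points, which amounts to boundedness of the weighted degree. He also characterized the Feller property of model graphs by two series \cite[Theorem 4.13]{W} and proposed a counterpart of Hsu's theorem \cite[Remark 4.3]{W}. The strongest general geometric criteria known to us are those of Hua, M\"unch and Wojciechowski. They proved that a graph is Feller if the reciprocals of the maximal inner degrees on spheres are not summable \cite[Theorem 3.2]{HMW}. They also proved this when the vertex measure $m$ satisfies
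\begin{equation}\label{e:HMW}
-\log m(x)\le \frac{2\rho(x)}{j}\,(\log\rho(x)+C),
\end{equation}
where $\rho(x)$ is the distance to a base point in an intrinsic metric with finite balls and jump size $j$ \cite[Theorem 3.9]{HMW}. Uniformly transient graphs are Feller as well \cite{KLSW}. For comparison results and for links with $\ell^1$-Liouville properties see \cite{Adr, KMW}.

Our main result, Theorem \ref{t:main}, contains the Yau-type theorem of \cite{W}, both of these criteria from \cite{HMW} and the one from \cite{KLSW}. It lists four conditions on a ray and states that a graph is Feller as soon as each ray satisfies one of them. Different rays may satisfy different conditions, and no uniformity over spheres is needed. The principal condition is
\[
\int^\infty\frac{r\,dr}{\log\big(e+1/\cp(\gamma\setminus B_r)\big)}=\infty ,
\]
where $\gamma\setminus B_r$ is the part of the ray $\gamma$ outside of an intrinsic ball. The capacity may be replaced by the measure, which is smaller. This is a volume decay counterpart of Grigor'yan's volume growth test for stochastic completeness \cite{Gri}, for whose graph version see \cite{Fol, HKS, GHHS}.

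As a consequence, the right-hand side of \eqref{e:HMW} can be replaced by $f(\rho(x))$ for any non-decreasing $f$ with $\int^\infty r\,dr/f(r)=\infty$, such as $f(r)=r^2\log r$. The assumptions on balls and jump size can also be dropped, see Corollary \ref{c:decay}. This gives a Hsu-type theorem under the degree growth proposed in \cite{W}, with an additional lower bound on the measure, see Corollary \ref{c:hsu}. Both corollaries fail for every non-decreasing $f$ with a convergent integral, see Theorem \ref{t:sharp}.

On birth-death chains our criterion is also necessary, and the series test of \cite{W} extends to arbitrary trees, see Proposition \ref{p:chain} and Theorem \ref{t:tree}. On general graphs the criterion is only sufficient, and this is unavoidable for a test of its kind. Theorem \ref{t:unstable} exhibits two graphs with the same measure and asymptotically equal edge weights, exactly one of which is Feller.

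Several ideas in the proofs have a history. Estimates by exponential test functions are in the tradition of Davies' method, see \cite{CKS, Da}, and the summation of crossing times goes back at least to Hsu \cite{Hsu}. The loss in \eqref{e:HMW} comes from the heat kernel on a graph, which has no Gaussian bound for short times. Lemma \ref{l:energy} avoids this loss by giving a Gaussian bound for the capacity of the set of vertices from which a fast crossing is likely. The device behind Theorem \ref{t:unstable}, biasing the digits in a binary tree, is borrowed from work on the instability of the Liouville property \cite{Ly, Ben}.

Section \ref{s:setting} fixes notation and recalls standard facts. Section \ref{s:Feller} recalls the Feller property and proves the two estimates on which the main theorem rests. The criteria and examples are in Section \ref{s:criteria}.

\section{Setting}\label{s:setting}
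Everything in this section is standard, see \cite{FOT, KLW}.

\subsection{Weighted graphs}
A \emph{graph} is a triple $G=(X,b,m)$. Here $X$ is countably infinite, $m:X\to(0,\infty)$ is viewed as a measure, and $b:X\times X\to[0,\infty)$ is symmetric and zero on the diagonal. Vertices $x,y$ are \emph{neighbors} if $b(x,y)>0$. As in \cite{W, HMW}, all graphs are connected and every vertex has finitely many neighbors.

We fix a vertex $o$ and write $|x|$ for the combinatorial distance from $x$ to $o$. The \emph{weighted degree} and the \emph{outer} and \emph{inner curvatures}, or degrees, are
\[
\deg(x)=\frac1{m(x)}\sum_{y}b(x,y),\qquad
\ka_\pm(x)=\frac1{m(x)}\sum_{|y|=|x|\pm1}b(x,y).
\]
A \emph{ray} is a sequence $\gamma=(x_n)_{n\ge0}$ of distinct vertices with $x_0=o$ in which consecutive vertices are neighbors. We also write $\gamma$ for its set of vertices.

A function $w:X\times X\to[0,\infty)$, not necessarily symmetric, is \emph{admissible} if
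\[
\sum_y b(x,y)w(x,y)\le m(x)\quad\text{for all }x\in X.
\]
A pseudometric $\rho$ is \emph{intrinsic} if $\rho^2$ is admissible, compare \cite{FLW}. We then write $\rho(x)=\rho(o,x)$ and $B_r=\{x\mid\rho(x)\le r\}$. These balls may be infinite, and $\rho=0$ is allowed.

\subsection{Laplacians and capacity}
Let $C_c(X)$ be the space of finitely supported functions and $C_0(X)$ its closure in the supremum norm. Set
\begin{align*}
\Delta u(x)&=\frac1{m(x)}\sum_y b(x,y)(u(x)-u(y)),\\
Q(u,v)&=\frac12\sum_{x,y}b(x,y)(u(x)-u(y))(v(x)-v(y)),
\end{align*}
and $Q(u)=Q(u,u)$. Green's formula $Q(u,v)=\sum_x\Delta u(x)v(x)m(x)$ holds whenever $v\in C_c(X)$. Let $\DD$ be the closure of $C_c(X)$ in the norm given by $\|u\|_Q^2=Q(u)+\sum_xu(x)^2m(x)$. Then $Q$ with domain $\DD$ is a regular Dirichlet form on $\ell^2(X,m)$.

The \emph{capacity} of $A\subseteq X$ is
\[
\cp(A)=\inf\{\|u\|_Q^2\mid u\in\DD,\ u\ge1\text{ on }A\}\in[0,\infty].
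\]
Clearly $\cp(A)\ge m(A)$. The capacity is monotone and countably subadditive, and $\cp(A)$ is the supremum of the capacities of the finite subsets of $A$ \cite[Section 2.1]{FOT}.

\subsection{Heat semigroup and Markov chain}
Let $P_t$ be the semigroup of this form and $p_t$ its kernel, so that $P_tu(x)=\sum_yp_t(x,y)u(y)m(y)$ for bounded $u$. The resolvent kernel $g(x,y)=\int_0^\infty e^{-t}p_t(x,y)\,dt$ is positive and symmetric. Moreover, $g(x,\cdot)\in\DD$ and
\begin{equation}\label{e:repr}
Q(g(x,\cdot),u)+\sum_yg(x,y)u(y)m(y)=u(x)\quad\text{for all }u\in\DD.
\end{equation}
Hence $\cp(x)=1/g(x,x)$, with unique minimizer $g(x,\cdot)/g(x,x)$.

Let $(Z_t)$ be the Markov chain which jumps from $x$ to $y$ at rate $b(x,y)/m(x)$, is killed at rate $1$, and is also killed upon explosion. Its lifetime $\zeta$ satisfies $\EE_x\zeta\le1$, and $\PP_x(Z_t=y)=e^{-t}p_t(x,y)m(y)$. Let $\tau_A$ be the first time $t\in[0,\zeta)$ with $Z_t\in A$, or $\infty$ if there is none. The expected time spent at $y$ is $g(x,y)m(y)$. Therefore the expected number of jumps from $y$ to $y'$ is $g(x,y)b(y,y')$, and
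\begin{equation}\label{e:green}
\sum_yg(x,y)m(y)\le1,\qquad \PP_x(\tau_y<\infty)=\frac{g(x,y)}{g(y,y)}=g(x,y)\cp(y).
\end{equation}

\section{The Feller Property}\label{s:Feller}
We recall how the Feller property is read off from a hitting probability. We then estimate the time which the chain needs to leave an annulus.

\subsection{Definition and an elliptic reformulation}
\begin{definition}
The graph $G$ is \emph{Feller} if $P_t(C_0(X))\subseteq C_0(X)$ for all $t\ge0$.
\end{definition}

Throughout, we let
\[
h(x)=\frac{g(x,o)}{g(o,o)}=\PP_x(\tau_o<\infty).
\]
The following is a form of Azencott's criterion, see \cite{Az} and \cite[Theorem 3.3]{W}.

\begin{proposition}\label{p:az}
$G$ is Feller if and only if $h\in C_0(X)$. In this case $g(\cdot,y)\in C_0(X)$ for all $y$.
\end{proposition}
\begin{proof}
If $G$ is Feller, then $p_t(\cdot,y)\in C_0(X)$. As $p_t(\cdot,y)\le1/m(y)$, dominated convergence gives $g(\cdot,y)\in C_0(X)$. Conversely, let $h\in C_0(X)$. The semigroup law gives $P_th\le e^th$, and each $u\in C_c(X)$ satisfies $|u|\le Ch$ for some $C$. So $P_t$ maps $C_c(X)$, and by continuity $C_0(X)$, into $C_0(X)$.
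\end{proof}

\subsection{A capacity estimate}
In the rest of this section $\rho$ is an intrinsic pseudometric. The exponent in the next lemma is Gaussian, although the edges may have any length.

\begin{lemma}\label{l:energy}
Let $\alpha,L\ge1$ and let $\eta:X\to[0,1]$ satisfy $|\eta(x)-\eta(y)|\le\rho(x,y)/L$ for all $x,y$. If $u\in C_c(X)$ satisfies $0\le u\le1$ on $X$ and $\Delta u\le-\alpha u$ on $\{\eta>0\}$, then
\[
\cp\big(\{\eta=1\}\cap\{u\ge3/4\}\big)\le20\,m(\supp u)\,e^{-\alpha L^2/4}.
\]
\end{lemma}
\begin{proof}
Put $s=\alpha L^2$ and
\[
v=u-1+\eta/2,\qquad V=\{v>0\},\qquad \Phi(t)=(e^{2st}-1)_+ .
\]
On $V$ we have $\eta>0$ and $u>1/2$. In particular, $V\subseteq\supp u$ and $\Phi(v)\in C_c(X)$. With $I=\sum_x\Phi(v(x))m(x)$, Green's formula gives
\begin{equation}\label{e:upper}
Q(u,\Phi(v))\le-\frac\alpha2I.
\end{equation}

Consider neighbors $x,y$ with $d=v(x)-v(y)>0$. Let $a=(\eta(x)-\eta(y))/2$, so that $u(x)-u(y)=d-a$. Since $\Phi$ is convex and non-decreasing,
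\[
\Phi(v(x))-\Phi(v(y))=\theta d\quad\text{with}\quad0\le\theta\le2s\big(\Phi(v(x))+1\big)1_V(x).
\]
Using $(d-a)d\ge(d^2-a^2)/2$ and $a^2\le\rho(x,y)^2/(4L^2)$, we get
\[
(d-a)\theta d\ge\frac12\theta d^2-\frac\alpha4\rho(x,y)^2\big(\Phi(v(x))+1\big)1_V(x).
\]
Multiply by $b(x,y)$ and sum over all such pairs. Edges on which $v$ is constant contribute to neither form below. As $\rho$ is intrinsic, we obtain
\[
Q(u,\Phi(v))\ge\frac12Q(v,\Phi(v))-\frac\alpha4\big(I+m(V)\big).
\]
Together with \eqref{e:upper}, this gives $\frac12Q(v,\Phi(v))+\frac\alpha4I\le\frac\alpha4m(V)$. Both terms on the left are non-negative, so
\[
Q(v,\Phi(v))\le\frac\alpha2m(V)\le\frac s2m(V),\qquad I\le m(V).
\]

Now let $\psi(t)=(e^{st}-1)_+$. Then $\psi^2\le\Phi$, and $(\psi')^2=\frac s2\Phi'$ away from $0$. The Cauchy--Schwarz inequality gives $(\psi(t)-\psi(t'))^2\le\frac s2(t-t')(\Phi(t)-\Phi(t'))$ for all $t,t'$. Consequently,
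\[
\|\psi(v)\|_Q^2\le(1+s^2/4)\,m(V).
\]
On the set in the statement $v\ge1/4$, and so $\psi(v)\ge e^{s/4}-1\ge\frac s4e^{s/8}$. The capacity of that set is therefore at most $(16s^{-2}+4)e^{-s/4}m(V)$. Since $s\ge1$, the lemma follows.
\end{proof}

\subsection{Exit times}
For $U\subseteq X$, let $\xi=\min\{\zeta,\tau_{X\setminus U}\}$ and let $\RR\subseteq U$ be the set of vertices visited before time $\xi$. For $k\ge1$ let
\[
A_k=\{x\in U\mid2^k\le\rho(x)<2^{k+1}\}.
\]
We attach to each vertex of $A_k$ a typical exit time $\delta$. It is small only on a set of small capacity, and yet its maxima over the parts $\RR\cap A_k$ of a trajectory are summable. Suprema over the empty set are $0$.

\begin{lemma}\label{l:exit}
If $m(U)<\infty$, then there is a function $\delta:\bigcup_kA_k\to[0,1]$ with the following properties.
\begin{itemize}
\item[(i)] For $k\ge1$ and $0<t\le1/10$,
\[
\cp(\{x\in A_k\mid\delta(x)<t\})\le20\,m(U)\exp\Big(-\frac{4^k}{160\,t}\Big).
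\]
\item[(ii)] The random variables $D_k=\sup_{\RR\cap A_k}\delta$ satisfy $\EE_z\sum_kD_k\le60$ for all $z\in U$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $N_k=\{x\in X\mid2^{k-1}<\rho(x)<2^{k+2}\}$. Each vertex lies in at most three of these sets. Let $\sigma_k=\tau_{U\setminus N_k}$ if this time is smaller than $\xi$, and $\sigma_k=\infty$ otherwise. For $x\in A_k$ define
\[
\delta(x)=\min\big\{1,\ \inf\{t>0\mid\PP_x(\sigma_k\le t)\ge9/10\}\big\}.
\]

To prove (i), let $F$ be a finite subset of $\{x\in A_k\mid\delta(x)<t\}$ and put $\alpha=1/(10t)\ge1$. For $x\in F$ we have $\EE_xe^{-\alpha\sigma_k}\ge\frac9{10}e^{-1/10}>\frac34$. For finite $K\subseteq U$ set
\[
u_K(x)=\EE_x\big[e^{-\alpha\sigma_k};\ \sigma_k<\tau_{X\setminus K}\big].
\]
Then $0\le u_K\le1$ and $u_K=0$ outside of $K$. If $\sigma_k<\infty$, the chain visits only finitely many vertices up to time $\sigma_k$, all of them in $U$. By monotone convergence we can thus choose $K$ with $u_K\ge3/4$ on $F$.

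Conditioning on the first jump gives $\Delta u_K=-(1+\alpha)u_K$ on $K\cap N_k$. Outside of $K$ we have $\Delta u_K\le0=-\alpha u_K$. Hence $\Delta u_K\le-\alpha u_K$ on $N_k$. Let $L=2^{k-1}$ and
\[
\eta(x)=\big(1-L^{-1}\operatorname{dist}(\rho(x),[2^k,2^{k+1}])\big)_+ .
\]
Then $\eta=1$ on $A_k$ and $\{\eta>0\}\subseteq N_k$. As $\alpha L^2/4=4^k/(160t)$, Lemma \ref{l:energy} gives the asserted bound for $\cp(F)$. Taking the supremum over $F$ proves (i).

To prove (ii), let $T_k$ be the time spent in $N_k$ before $\xi$. Let $E_k$ be the event that the chain stays in $N_k$ during $[t_0,\xi)$ for some $t_0<\xi$. Since at most three of the sets $N_k$ overlap,
\[
\sum_kT_k\le3\zeta,\qquad\sum_k1_{E_k}\le3.
\]
Fix $t\in(0,1)$. On the event $\{D_k>t\}$ the chain hits $\{x\in A_k\mid\delta(x)>t\}$ before $\xi$. Restart it at this hitting time. By the strong Markov property and the definition of $\delta$, the restarted chain has $\sigma_k>t$ with conditional probability at least $1/10$. In that case either this $\sigma_k$ is finite and $T_k>t$, or it is infinite and $E_k$ occurs. Thus
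\[
\PP_z(D_k>t)\le10\big(\PP_z(T_k>t)+\PP_z(E_k)\big).
\]
Integrating over $t\in(0,1)$ and summing over $k$ gives $\EE_z\sum_kD_k\le10(3\EE_z\zeta+3)\le60$.
\end{proof}

\section{Graph Criteria}\label{s:criteria}
We now prove the main theorem and its corollaries, treat chains and trees, and end with examples concerning sharpness and stability.

\subsection{General criteria}
In condition (4) below, the integrand is read as $0$ when $\gamma\setminus B_r$ is empty.

\begin{theorem}\label{t:main}
Let $\rho$ be an intrinsic pseudometric and let $w$ be admissible. Suppose that every ray $\gamma=(x_n)$ satisfies at least one of the following conditions:
\begin{itemize}
\item[(1)] $\cp(\gamma)=\infty$;
\item[(2)] $\displaystyle\sum_n\frac{m(x_n)}{\cp(x_n)}=\infty$;
\item[(3)] $\displaystyle\sum_nw(x_{n+1},x_n)=\infty$;
\item[(4)] $\displaystyle\int_1^\infty\frac{r\,dr}{\log\big(e+1/\cp(\gamma\setminus B_r)\big)}=\infty$.
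\end{itemize}
Then $G$ is Feller.
\end{theorem}

\begin{remark}\label{r:main}
\begin{itemize}
\item[(i)] Since $\cp\ge m$, it is enough to verify (1) or (4) with $m$ in place of $\cp$. For instance, $G$ is Feller if each ray contains infinitely many vertices with $m(x)\ge e^{-C(1+\rho(x)^2)}$, where $C$ may depend on the ray. Indeed, if $\rho$ is bounded on these vertices, then (1) holds. Otherwise the integrals in (4) over the intervals $(\rho(x)/2,\rho(x))$ do not tend to $0$.
\item[(ii)] The hypothesis persists if $b$ and $m$ are multiplied by functions bounded above and below by positive constants. Capacities then change by bounded factors, and $\rho$ and $w$ need only be multiplied by a constant.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}]
Assume that $G$ is not Feller. We construct a ray which violates all four conditions.

By Proposition \ref{p:az}, there is $c>0$ such that $H=\{h\ge2c\}$ is infinite. The set $U=\{h>c\}$ contains $o$, and
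\begin{equation}\label{e:U}
m(U)\le\cp(U)\le c^{-2}\|h\|_Q^2<\infty.
\end{equation}
We use the notation of Lemma \ref{l:exit} for this $U$. By the strong Markov property, the probability of leaving $U$ and hitting $o$ afterwards is at most $c$. Hence
\begin{equation}\label{e:hit}
\PP_z(\tau_o<\xi)\ge c\quad\text{for all }z\in H.
\end{equation}

Consider the random variable
\[
S=\sum_{y\in\RR}\frac{m(y)}{\cp(y)}+\sum_{y\to y'}w(y,y')+\sum_kD_k,
\]
where the second sum runs over all jumps of the chain. By \eqref{e:green}, the first sum has expectation at most $\sum_yg(z,y)m(y)\le1$. The second has expectation $\sum_{y,y'}g(z,y)b(y,y')w(y,y')\le1$, because $w$ is admissible. With Lemma \ref{l:exit}~(ii) we get $\EE_zS\le62$. So $\PP_z(S>M)<c$ for $M=63/c$.

In view of \eqref{e:hit}, for each $z\in H$ there is a trajectory from $z$ with $\tau_o<\xi$ and $S\le M$. Stop it at $\tau_o$, erase its loops and reverse it. The result is a path $\pi=(y_0,\dots,y_N)$ of distinct vertices of $\RR$ from $o$ to $z$, and each $y_{n+1}\to y_n$ is a jump of the trajectory. Therefore $\pi\subseteq U$ and
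\begin{equation}\label{e:cost}
\sum_n\frac{m(y_n)}{\cp(y_n)}+\sum_nw(y_{n+1},y_n)+\sum_k\sup_{\pi\cap A_k}\delta\le M.
\end{equation}
There are infinitely many such paths and $G$ is locally finite. By K\"onig's lemma there is a ray $\gamma$ each of whose initial segments is an initial segment of one of them. Then $\gamma\subseteq U$, and $\gamma$ satisfies \eqref{e:cost} by monotone convergence. By \eqref{e:U} and \eqref{e:cost}, conditions (1), (2) and (3) fail for $\gamma$.

It remains to show that (4) fails. The numbers $\delta_k=\sup_{\gamma\cap A_k}\delta$ are summable. Put
\[
t_k=\sum_{j\ge k}2^{k-j}(\delta_j+2^{-j}).
\]
Then $t_k>\delta_k$, $\sum_kt_k<\infty$, and $t_j\le2^{j-k}t_k$ for $j\ge k$. Thus $a_k=4^k/(160t_k)$ satisfies $a_j\ge2^{j-k}a_k$ for $j\ge k$, and in particular $a_k\to\infty$. For all large $k$, subadditivity and Lemma \ref{l:exit}~(i) give
\[
\cp(\gamma\setminus B_{2^k})\le\sum_{j\ge k}\cp(\gamma\cap A_j)\le20\,m(U)\sum_{i\ge0}e^{-2^ia_k}\le e^{-a_k/2}.
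\]
For these $k$,
\[
\int_{2^k}^{2^{k+1}}\frac{r\,dr}{\log\big(e+1/\cp(\gamma\setminus B_r)\big)}\le\frac{3\cdot4^k}{a_k}=480\,t_k .
\]
The right-hand side is summable, so (4) fails.
\end{proof}

The first corollary involves no metric.

\begin{corollary}\label{c:degree}
$G$ is Feller if every ray $(x_n)$ satisfies at least one of
\begin{gather*}
\sum_nm(x_n)=\infty,\qquad\sum_n\frac1{b(x_n,x_{n+1})}<\infty,\\
\sum_n\frac1{\deg(x_n)}=\infty,\qquad\sum_{n:\,|x_n|>|x_{n-1}|}\frac1{\ka_-(x_n)}=\infty.
\end{gather*}
\end{corollary}
\begin{proof}
The first condition implies (1). So does the second: the inequality $u(x_n)^2\le Q(u)\sum_{j\ge n}1/b(x_j,x_{j+1})$ extends from $C_c(X)$ to $\DD$, so every $u\in\DD$ tends to $0$ along the ray. The last two conditions imply (3) for the admissible function $w=(w_1+w_2)/2$. Here $w_1(x,y)=1/\deg(x)$, while $w_2(x,y)=1/\ka_-(x)$ if $|y|<|x|$ and $w_2(x,y)=0$ otherwise.
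\end{proof}

\begin{remark}
The hypothesis of \cite[Theorem 4.2]{W} is that $\ka_+(x)-\ka_-(x)\le K$ for all $x$ and all base points. Taking $x$ itself as the base point gives $\deg\le K$, so the third condition holds on every ray. The hypothesis of \cite[Theorem 3.2~(i)]{HMW} is $\sum_r1/\max_{|x|=r}\ka_-(x)=\infty$. It implies the fourth condition on every ray, since a ray enters each sphere from the preceding one.
\end{remark}

\begin{corollary}\label{c:decay}
Let $\rho$ be an intrinsic pseudometric and let $f:[0,\infty)\to(0,\infty)$ be non-decreasing with
\begin{equation}\label{e:f}
\int_1^\infty\frac{r\,dr}{f(r)}=\infty.
\end{equation}
If $m(x)\ge e^{-f(\rho(x))}$ for all $x$, or merely $\cp(x)\ge e^{-f(\rho(x))}$ for all $x$, then $G$ is Feller.
\end{corollary}
\begin{proof}
We apply Theorem \ref{t:main} with $w=\rho^2$. Let $\gamma=(x_n)$ be a ray. If $\rho$ is bounded on $\gamma$, then $\inf_n\cp(x_n)>0$. As $u(x)^2\cp(x)\le\|u\|_Q^2$, convergence in $\DD$ then implies uniform convergence on $\gamma$. Hence every $u\in\DD$ tends to $0$ along $\gamma$, and (1) holds.

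Suppose that $\rho$ is unbounded on $\gamma$ and that (3) fails. Then $j=\sup_n\rho(x_n,x_{n+1})$ is finite. The first vertex of $\gamma$ outside of $B_r$ lies in $B_{r+j}$, so $\cp(\gamma\setminus B_r)\ge e^{-f(r+j)}$. Now (4) follows from \eqref{e:f}.
\end{proof}

Taking $f(r)=C(1+r)\log(e+r)$ recovers \cite[Theorem 3.9]{HMW}. Taking $\rho=0$ shows that $\inf_x\cp(x)>0$ suffices. This covers measures bounded away from zero \cite[Proposition 4.5]{W} and uniformly transient graphs \cite{KLSW}.

\begin{corollary}\label{c:hsu}
Let $D:\N_0\to(0,\infty)$ be non-decreasing, let $s(n)=\sum_{k=1}^nD(k)^{-1/2}$, and let $f$ be as in Corollary \ref{c:decay}. If
\begin{equation}\label{e:hsu}
\deg(x)\le D(|x|)\quad\text{and}\quad m(x)\ge e^{-f(s(|x|))}\quad\text{for all }x\in X,
\end{equation}
then $G$ is Feller.
\end{corollary}
\begin{proof}
Let $\rho(x,y)=|s(|x|)-s(|y|)|$. Neighbors satisfy $\rho(x,y)^2\le1/D(|x|)$, so $\rho$ is intrinsic and Corollary \ref{c:decay} applies.
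\end{proof}

\begin{remark}
The Hsu-type statement proposed in \cite[Remark 4.3]{W}, with growth measured from a fixed vertex, amounts to the claim that $\deg(x)\le D(|x|)$ and $\sum_nD(n)^{-1/2}=\infty$ suffice. That some further assumption is needed can already be seen from \cite[Theorem 3.2~(ii)]{HMW}. Corollary \ref{c:hsu} supplies one. For example, a graph with $\deg(x)=O(|x|^2)$ is Feller if $-\log m(x)\le C(\log|x|)^2\log\log|x|$ for large $|x|$.
\end{remark}

\subsection{Birth-death chains and trees}
A \emph{birth-death chain} is a graph on $\N_0$ in which $x$ and $y$ are neighbors exactly when $|x-y|=1$. We take $o=0$, so there is only one ray. By \cite[Theorem 4.13]{W}, such a chain is Feller if and only if
\begin{equation}\label{e:chain}
\sum_n\frac1{b(n,n+1)}<\infty\quad\text{or}\quad\sum_n\frac{m(\{n+1,n+2,\dots\})}{b(n,n+1)}=\infty.
\end{equation}
In this case Theorem \ref{t:main} loses nothing.

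\begin{proposition}\label{p:chain}
A birth-death chain is Feller if and only if its ray satisfies condition (1) or condition (2) of Theorem \ref{t:main}.
\end{proposition}
\begin{proof}
Only necessity remains to be shown. Suppose that both conditions fail. Since $\cp(X)<\infty$, truncation shows that $1\in\DD$. Then \eqref{e:repr} gives $\sum_yg(x,y)m(y)=1$ for all $x$. By \eqref{e:green}, the terms are dominated by the summable function $m(y)/\cp(y)$. If the chain were Feller, each term would tend to $0$ as $x\to\infty$ by Proposition \ref{p:az}. This contradicts dominated convergence.
\end{proof}

Now let $G$ be a tree and $\gamma=(x_n)$ a ray. Deleting the edges of $\gamma$ splits $G$ into finite or infinite trees, one for each $x_n$. Let $\mu_\gamma(n)\ge m(x_n)$ be the capacity of $x_n$ computed in its own tree.

\begin{theorem}\label{t:tree}
A tree is Feller if and only if every ray $\gamma=(x_n)$ satisfies
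\[
\sum_n\frac1{b(x_n,x_{n+1})}<\infty\quad\text{or}\quad\sum_n\frac1{b(x_n,x_{n+1})}\sum_{j>n}\mu_\gamma(j)=\infty.
\]
\end{theorem}
\begin{proof}
Let $G_\gamma$ be the birth-death chain with edge weights $b(x_n,x_{n+1})$ and measure $\mu_\gamma$. By the definition of $\mu_\gamma$, the form norm in $G_\gamma$ of a finitely supported function on $\gamma$ is the infimum of the form norms of its extensions in $C_c(X)$. Hence restriction to $\gamma$ is a contraction between the form domains, and $o$ has the same capacity in both graphs. It follows that $h|_\gamma$ is the minimizer for the capacity of $o$ in $G_\gamma$.

By Proposition \ref{p:az} and \eqref{e:chain} for $G_\gamma$, the stated condition holds for $\gamma$ if and only if $h(x_n)\to0$. If $G$ is Feller, this is so for every ray. If not, the proof of Theorem \ref{t:main} yields a ray on which $h>c>0$.
\end{proof}

\subsection{Examples and stability}
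We begin with a Feller graph which the earlier geometric criteria do not detect.

\begin{example}
Let $X=\Z^2$ with its usual edges and $o=0$. Let $m(x)=e^{-\sqrt{|x|}}$. For neighbors with $|y|=|x|+1$ let
\[
b(x,y)=b(y,x)=c(x,y)(1+|x|)^{3/2}m(x),
\]
where the numbers $c(x,y)\in[1,100]$ are arbitrary. Corollary \ref{c:hsu} applies with $D(n)=C(1+n)^{3/2}$ and $f(r)=C'(1+r^2)$, so the graph is Feller.

The inner degrees are of order $|x|^{3/2}$, so \cite[Theorem 3.2~(i)]{HMW} does not apply. Every intrinsic metric satisfies $\rho(x)\le4|x|^{1/4}$, so \eqref{e:HMW} fails. Since $\sum_yb(x,y)\to0$ as $|x|\to\infty$, the graph is not uniformly transient.

Now take $c=100$ on the edges from $(2i,j)$ to $(2i+1,j)$ and $c=1$ elsewhere. For any base point, every sphere of large radius $r$ then contains a vertex with $\ka_-\ge2\ka_+$ and $\ka_-\ge r^{3/2}$. Suppose that a positive radial function $\phi$ decreases to $0$ and satisfies $\Delta\phi\ge-\lambda\phi$ outside of a finite set, where $\lambda>0$. Then, for large $r$,
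\[
\phi(r-1)-\phi(r)\le\tfrac12\big(\phi(r)-\phi(r+1)\big)+\lambda r^{-3/2}\phi(r).
\]
Summing over $r>R$ gives $\phi(R)\le(\frac12+2\lambda R^{-1/2})\phi(R)$, which is false for large $R$. Both \cite[Theorem 4.8]{W} and the comparison with Feller models in \cite{W} rest on such a function, so neither applies.
\end{example}

Next we show that \eqref{e:f} is the exact condition on $f$ in Corollaries \ref{c:decay} and \ref{c:hsu}.

\begin{theorem}\label{t:sharp}
Let $f:[0,\infty)\to(0,\infty)$ be non-decreasing with $\int_1^\infty r\,dr/f(r)<\infty$. Then there are a non-decreasing $D$ with $\sum_nD(n)^{-1/2}=\infty$ and a birth-death chain which satisfies \eqref{e:hsu} and is not Feller. In particular, $m\ge e^{-f(\rho)}$ for an intrinsic metric $\rho$ with finite balls and finite jump size.
\end{theorem}
\begin{proof}
Let $v(r)=\inf_{t\ge r}f(t)/(t+2)$, a non-decreasing function. For $t\ge2$ we have $(t+2)/f(t)\le4\int_{t/2}^t1/f$. Hence $1/v(r)\le4\int_{r/2}^\infty1/f$ for $r\ge2$. It follows that $v>0$ on $[0,\infty)$ and, by Fubini's theorem, that $\int_0^\infty dr/v(r)<\infty$.

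Define $r_0=0$ and, for $n\ge1$,
\[
\ell_n=1/v(r_{n-1}),\qquad r_n=r_{n-1}+\ell_n,
\]
and put $\ell_0=\ell_1$. The sequence $(\ell_n)$ is non-increasing, and $r_n\to\infty$ because $v$ is locally bounded. Moreover, $\ell_{n+1}^2\le\ell_n/v(r_n)\le\int_{r_{n-1}}^{r_n}dr/v(r)$ for $n\ge1$, so $\sum_n\ell_n^2<\infty$. Set
\[
D(n)=\ell_n^{-2},\qquad b(n,n+1)=2^{-n-1},\qquad m(n)=2^{1-n}\ell_n^2.
\]
Then $\deg(n)\le D(n)$ and $s(n)=r_n\to\infty$. Since $n=\sum_{k=1}^n\ell_kv(r_{k-1})\le r_nv(r_n)$,
\[
-\log m(n)\le n+2/\ell_n\le(r_n+2)v(r_n)\le f(r_n).
\]
Thus \eqref{e:hsu} holds. The first series in \eqref{e:chain} diverges, and the second is at most $4\sum_n\ell_n^2<\infty$. So the chain is not Feller. For the last statement take $\rho(n,k)=|r_n-r_k|$.
\end{proof}

By Theorem \ref{t:tree}, changing the weights of a tree by bounded factors does not affect the Feller property. For general graphs it can.

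\begin{theorem}\label{t:unstable}
For every $\ep\in(0,1]$ there are graphs $G=(X,b,m)$ and $G'=(X,b',m)$ with $b\le b'\le(1+\ep)b$ such that $G$ is Feller and $G'$ is not. Moreover, each vertex has at most four neighbors, and $b'/b\to1$ along the edges at infinity.
\end{theorem}
\begin{proof}
For $n\ge1$ let $\ep_n=\ep/n$ and choose an integer $k_n\ge9\cdot2^{n+2}\ep_n^{-2}$. The $n$th \emph{block} consists of two binary trees of depth $k_n$, an inner one with root $z_{n-1}$ and an outer one with root $z_n$. The vertices of each tree are labeled by binary words, and leaves with the same label in $\{0,1\}^{k_n}$ are identified. The $n$th and $(n+1)$st blocks share only the vertex $z_n$, and $o=z_0$. Every edge joins consecutive spheres about $o$. Every vertex other than $o$ has one or two inward neighbors and one or two outward neighbors. Call a leaf of the $n$th block a \emph{trap} if its label has at most $k_n/2$ ones. At least half of the leaves of each block are traps.

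Let $\beta_0=1$ and $\beta_{j+1}=2^{-j-5}\beta_j$. Put $b=\beta_j$ on the edges between the spheres of radii $j-1$ and $j$. For $|x|=j$, put $m(x)=\beta_j$ if $x$ is a trap and $m(x)=\beta_{j+1}$ otherwise. To obtain $b'$, multiply by $1+\ep_n$ the weight of each edge of the $n$th outer tree which appends the letter $1$ to a word.

We first consider $G$. The chain started at $z_n$ must visit a leaf of the $n$th block before it can reach $z_{n-1}$. Until that visit, its rates are invariant under the automorphisms of the $n$th outer tree. So the first such leaf visited, if there is one, is uniformly distributed. At a trap with $|x|=j$, the chain is killed before its next jump with probability $\beta_j/(2\beta_j+\beta_{j+1})\ge1/3$. Hence $\PP_{z_n}(\tau_{z_{n-1}}<\infty)\le5/6$. The strong Markov property gives $h\le(5/6)^n$ outside of the first $n$ blocks, so $G$ is Feller.

We now consider $G'$. Start an auxiliary walk at $z_N$ which always steps inward, choosing among the inward neighbors with probabilities proportional to $b'$. In the $n$th block, $n\le N$, it passes through exactly one leaf. The letters of this leaf are independent and equal $1$ with probability $(1+\ep_n)/(2+\ep_n)\ge\frac12+\frac{\ep_n}6$. By Chebyshev's inequality, the leaf is a trap with probability at most $9/(k_n\ep_n^2)\le2^{-n-2}$. So the auxiliary walk avoids all traps with probability at least $3/4$.

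Let $x$ be a vertex with $|x|=j\ge1$ which is not a trap. The probability that the chain of $G'$ leaves $x$ other than by an inward jump is at most $5\beta_{j+1}/\beta_j\le2^{-j-2}$, and $\prod_{j\ge1}(1-2^{-j-2})\ge3/4$. So the chain follows any given trap-free inward path from $z_N$ to $o$ with at least $3/4$ times the probability that the auxiliary walk does. Therefore $\PP_{z_N}(\tau_o<\infty)\ge9/16$ for all $N$, and $G'$ is not Feller by Proposition \ref{p:az}.
\end{proof}

\begin{remark}
The series in \eqref{e:chain} and the hypothesis of Theorem \ref{t:main} are insensitive to bounded changes of the edge weights, see Remark \ref{r:main}~(ii). By Theorem \ref{t:unstable}, no condition with this invariance characterizes the Feller property on all graphs.
\end{remark}

\end{document}
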